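\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern, microtype}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\renewcommand{\H}{\mathbb{H}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem*{theorem*}{Theorem}

\title{Short proofs of the deformation theorems for constant mean curvature $1/2$ surfaces in $\H^2\times\R$ with vertical ends}
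\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent\itshape We write the mean curvature of a vertical end in $\H^2\times\R$ in an exact divergence form, which visibly extends to infinity. From this formula and a single application of the inverse function theorem, we recover the results of Cartier and Hauswirth on constant mean curvature $1/2$ surfaces: the existence of entire graphs with prescribed asymptotic behavior, the manifold structure of their moduli space, and the existence of embedded annuli with non aligned ends. The half-space property of the graphs follows from an explicit barrier, and their uniqueness from Hopf's lemma.
\end{abstract}

\noindent\textit{Mathematics Subject Classification:} \emph{53A10, 53C42}.

\section{Introduction}

The subject of this note is the asymptotic behavior of surfaces with constant mean curvature (\emph{CMC}) $1/2$ in $\H^2\times\R$. This is the largest mean curvature that an entire CMC graph can have. I.~Fern\'andez and P.~Mira \cite{FeMi} parametrized the entire CMC-$1/2$ graphs by holomorphic quadratic differentials, but the shape of a graph is hard to read from its differential. The basic example is the \emph{hyperboloid} $S_0$, the graph of $2\cosh(\rho/2)$, where $\rho$ is the distance to a point of $\H^2$.

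\medskip

S.~Cartier and L.~Hauswirth \cite{CaHa} introduced a family $\Ee$ of surfaces whose ends grow like the end of $S_0$, and proved three main theorems about it. We give short proofs of all three. The first one concerns the set $\Gg\subset\Ee$ of entire CMC-$1/2$ graphs.

\begin{theorem*}[Theorem~\ref{thm:exist}]
If $\gamma$ is small in $\Cc^{2,\alpha}(\S^1)$ and $|e^{-\gamma}|_{L^2(\S^1)}=1$, then $\Gg$ contains a graph whose asymptotic horizontal signed distance to $S_0$ is $2\gamma$.
\end{theorem*}

As in \cite{CaHa}, we also show that $\gamma$ determines the graph up to vertical translation and that $\Gg$ is a smooth manifold (Theorem~\ref{thm:moduli}). The second theorem extends a result of B.~Nelli and R.~S\'a~Earp \cite{NeSE} on the hyperboloid.

\begin{theorem*}[Theorem~\ref{thm:half}]
Let $S\in\Gg$. A connected properly immersed CMC-$1/2$ surface that lies above $S$, or lies below $S$ and is well oriented, is a vertical translate of $S$.
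\end{theorem*}

L.~Mazet \cite{Ma} later proved this for every entire CMC-$1/2$ graph, by a longer argument that uses the correspondence with minimal surfaces in Heisenberg space. The third theorem concerns deformations of the rotational annuli of R.~S\'a~Earp and E.~Toubiana \cite{SETo}.

\begin{theorem*}[Theorem~\ref{thm:annuli}]
There are properly embedded CMC-$1/2$ annuli whose two vertical ends are asymptotic, for the horizontal distance, to rotational annuli with distinct axes.
\end{theorem*}

We keep the general plan of \cite{CaHa}, which goes back to B.~White \cite{Wh}: the surface is regarded as a compact surface with boundary and is then perturbed. None of the results of \cite{CaHa} is used, and each step is replaced by a shorter one.
\begin{itemize}
\item In \cite{CaHa}, the mean curvature is extended to infinity through fourth order Taylor expansions, which occupy an appendix. Here it is the divergence of a field whose radial component has a closed form (Theorem~\ref{thm:comp}). No expansion is needed, and the same formula gives the flux.
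\item In \cite{CaHa}, the nonlinear problem is solved separately for graphs, exterior graphs and annuli. For graphs and annuli this involves a Lyapunov--Schmidt reduction, a Green identity and a study of the reduced equation. Here we invert one map, once (Theorem~\ref{thm:deform}). We allow an unknown constant in the boundary value, and the flux forces it to vanish.
\item The barriers for the half-space theorem are explicit, instead of being solutions of an exterior problem. Uniqueness no longer depends on that theorem.
\end{itemize}
Removing an auxiliary parameter by a balancing formula is a familiar device in CMC constructions, see for instance \cite{Kap}. The flux at infinity was computed in \cite{CaHa} and \cite{Ca}. The penalization in Section~\ref{sec:half} is the classical one of Khas'minskii's test, and the separation of variables in Section~\ref{sec:ann} follows \cite{CaHa}.

\subsection*{Notations}

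Let $(\rho,\theta)$ be geodesic polar coordinates about a point $o\in\H^2$, let $t$ be the height and $e_3=\partial_t$. We put
\[
x=e^{-\rho/2},
\]
so that infinity is $\{x=0\}$. We fix $\alpha\in(0,1)$, and the norm of $L^2(\S^1)$ is taken for the measure $d\theta/2\pi$. For the upward normal, the mean curvature $H$ of the graph of a function $h$ is given by
\begin{equation}\label{eq:H}
2H\sinh\rho=\partial_\rho\Big(\frac{h_\rho\sinh\rho}{W}\Big)+\partial_\theta\Big(\frac{h_\theta}{W\sinh\rho}\Big),\qquad W=\sqrt{1+|\nabla h|^2}.
\end{equation}
On a surface with unit normal $N$, we write $\nu=\lan N,e_3\ran$. Recall that $\Delta t=2H\nu$. If $H$ is constant, a deformation with normal speed $\varphi$ changes $2H$ at the rate $J\varphi$, where the Jacobi operator $J$ is the Laplacian plus a potential. In particular $J\nu=0$.

Suppose that the sections of two upward ends $S,S'$ at large height $t$ are curves $\rho=\rho_S(t,\theta)$ and $\rho=\rho_{S'}(t,\theta)$. The \emph{asymptotic horizontal signed distance} from $S$ to $S'$ is the limit of $\rho_{S'}-\rho_S$ as $t\to+\infty$, and the ends are \emph{asymptotic} when it is zero. Downward ends are treated symmetrically.

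Throughout, $M$ is a closed disk or a closed annulus. We use two facts about a second order elliptic operator $L$ on $M$ with coefficients in $\Cc^{0,\alpha}(M)$.
\begin{itemize}
\item[(S)] The map $\xi\mapsto(L\xi,\xi|_{\partial M})$ from $\Cc^{2,\alpha}(M)$ to $\Cc^{0,\alpha}(M)\times\Cc^{2,\alpha}(\partial M)$ is Fredholm of index zero \cite[Section~6.3]{GiTr}.
\item[(H)] Let $f\in\Cc^2(M)$ satisfy $f\geq0$ and $Lf=0$. If $f$ vanishes at an interior point, or if $f$ and $df$ vanish at a boundary point, then $f\equiv0$. The sign of the zeroth order coefficient is irrelevant \cite[Section~3.2]{GiTr}.
\end{itemize}

\section{The mean curvature at infinity}

\subsection[Vertical ends]{Vertical ends and the family $\Ee$}

\begin{definition}
An oriented $\Cc^{2,\alpha}$ immersion of the interior of $M$ into $\H^2\times\R$ belongs to $\Ee$ if each circle of $\partial M$ has a collar, with coordinates $(x,\theta)\in[0,\delta]\times\S^1$, on which the immersion is the graph
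\[
t=\eps\,\frac{u(x,\theta)}{x}\quad\text{with}\quad u\in\Cc^{2,\alpha}([0,\delta]\times\S^1),\quad u>0,\quad\eps=\pm1,\quad\eps\nu>0.
\]
Its \emph{value at infinity} is $\gamma=\log u|_{\partial M}$. We regard $\eps$ as a function on $\partial M$.
\end{definition}

Such immersions are proper, hence complete. In \cite{CaHa} an end is written $t=\pm2e^\eta\cosh(\rho/2)$, with $\eta$ of class $\Cc^{2,\alpha}$ up to $r=1$ in the radial coordinate $r=\tanh(\rho/4)$. Since $x=(1-r)/(1+r)$ and $u=(1+x^2)e^\eta$, this is the same condition and the same value at infinity. The hyperboloid has $u=1+x^2$ and $\gamma=0$.

Near $x=0$ the function $u/x$ is strictly monotone in $x$. The section of an end at height $\eps t$, for large $t$, is therefore a curve
\begin{equation}\label{eq:section}
\rho=2\log t-2\gamma(\theta)+o(1),
\end{equation}
uniformly in $\theta$. In particular, the asymptotic horizontal signed distance from an upward end to $S_0$ is $2\gamma$.

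\subsection{Compactification and flux}

\begin{theorem}\label{thm:comp}
Let $h=u/x$, where $u\in\Cc^{2,\alpha}([0,\delta]\times\S^1)$ is positive on $\{x=0\}$ and $\delta<1$. The mean curvature of the graph of $h$ satisfies
\[
e^\rho\sinh\rho\,(2H-1)=a_{11}u_{xx}+2a_{12}u_{x\theta}+a_{22}u_{\theta\theta}+a_0,
\]
where the coefficients are real-analytic functions of $(x,u,u_x,u_\theta)$, up to and including $x=0$. At $x=0$,
\[
a_{11}=u^{-3},\qquad a_{12}=0,\qquad a_{22}=4u^{-1},
\]
so the operator is elliptic up to the boundary. Moreover, the function
\[
F=\cosh\rho-\frac{h_\rho\sinh\rho}{W}
\]
extends continuously to $x=0$, where it equals $u^{-2}$.
\end{theorem}

\begin{proof}
Put $m=1-x^4$ and $p=u-xu_x$. Since $\partial_\rho=-\frac x2\partial_x$ and $\sinh\rho=m/(2x^2)$, we have
\[
h_\rho=\frac p{2x},\qquad\frac{h_\theta}{\sinh\rho}=\frac{2xu_\theta}m,\qquad W=\frac D{2x},
\]
where
\[
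D=\sqrt{p^2+4x^2b}\quad\text{and}\quad b=1+\frac{4x^2u_\theta^2}{m^2}.
\]
Both $D$ and $D+p$ are positive, including at $x=0$, where $D=p=u$. From $\cosh\rho-\sinh\rho=x^2$ and $D-p=4x^2b/(D+p)$, we get
\[
F=x^2+\Big(1-\frac pD\Big)\sinh\rho=x^2+\frac{2mb}{D(D+p)}.
\]
Thus $F=f(x^2,p,x^2u_\theta^2)$ for an analytic function $f$ with $f(0,p,0)=p^{-2}$. This proves the last assertion.

Subtract $\sinh\rho=\partial_\rho\cosh\rho$ from both sides of~\eqref{eq:H} and divide by $x^2$:
\[
e^\rho\sinh\rho\,(2H-1)=\frac1{2x}\,\partial_xF+\partial_\theta\Big(\frac{4u_\theta}{mD}\Big).
\]
The last term has the required form, and it reduces to $\partial_\theta(4u_\theta/u)$ at $x=0$. In the first term, the $x$-derivative of each argument of $f$ contains the factor $x$, because $p_x=-xu_{xx}$. If $f_1,f_2,f_3$ are the partial derivatives of $f$, then
\[
\frac1{2x}\,\partial_xF=f_1-\frac12f_2\,u_{xx}+f_3\,(u_\theta^2+xu_\theta u_{x\theta}).
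\]
This also has the required form, and $-f_2/2=u^{-3}$ at $x=0$. For $x>0$, ellipticity is that of~\eqref{eq:H}.
\end{proof}

Define the \emph{flux} of a function $\gamma$ on $\partial M$ by
\[
\Ff(\gamma)=\int_{\partial M}\eps\,(1-e^{-2\gamma})\,d\theta,
\]
where $d\theta$ is the positive measure on each circle.

\begin{proposition}\label{prop:flux}
A surface of $\Ee$ with value at infinity $\gamma$ satisfies
\[
\int_M(2H-1)\,\nu\,dA=\Ff(\gamma).
\]
\end{proposition}

\begin{proof}
We have $2H\nu=\Delta t$. The form $\nu\,dA$ is the pullback of the area form of $\H^2$, which has the smooth primitive $(\cosh\rho-1)\,d\theta$. Cut each end along a circle $\{x=\text{const}\}$ and apply Stokes' theorem. An end with $\eps=1$ contributes
\[
\int_0^{2\pi}\Big(\frac{h_\rho\sinh\rho}W-(\cosh\rho-1)\Big)d\theta=\int_0^{2\pi}(1-F)\,d\theta.
\]
Reflection in $\{t=0\}$ changes the signs of $t$ and $\nu$, so an end with $\eps=-1$ contributes the opposite expression. Now let $x\to0$ and use Theorem~\ref{thm:comp}.
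\end{proof}

The value at infinity of a CMC-$1/2$ surface thus belongs to
\[
\Gamma=\{\gamma\in\Cc^{2,\alpha}(\partial M)\mid\Ff(\gamma)=0\}.
\]
This set is a smooth hypersurface, since
\begin{equation}\label{eq:mono}
\frac d{dc}\Ff(\gamma+c\eps)=2\int_{\partial M}e^{-2(\gamma+c\eps)}\,d\theta>0.
\end{equation}

\section[The moduli space of entire graphs]{The moduli space of entire CMC-$1/2$ graphs}

\subsection{A deformation theorem}

Let $X\in\Ee$ be a CMC-$1/2$ immersion with value at infinity $\gamma_0$. By elliptic regularity, we may take it smooth in the interior of $M$. Choose there a smooth vector field $V$ along $X$ with $\lan V,N\ran>0$, and a smooth function $\omega>0$, such that near $\partial M$
\[
V=\frac\eps x\,e_3\quad\text{and}\quad\omega=e^\rho\sinh\rho.
\]
For small $\xi\in\Cc^{2,\alpha}(M)$, the immersion $X_\xi=\exp_X(\xi V)$ belongs to $\Ee$, because on the ends it merely replaces $u$ by $u+\xi$. Its value at infinity is $\gamma_\xi=\log(u+\xi)|_{\partial M}$. We set
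\[
\Hb(\xi)=\omega\,\big(2H(X_\xi)-1\big).
\]
This is a quasilinear elliptic operator, by Theorem~\ref{thm:comp} near $\partial M$ and as usual elsewhere. Hence $\Hb$ is a smooth map from a neighborhood of $0$ in $\Cc^{2,\alpha}(M)$ to $\Cc^{0,\alpha}(M)$. Its linearization
\[
L\xi=D\Hb(0)\,\xi=\omega\,J\big(\lan V,N\ran\,\xi\big)
\]
is elliptic on $M$, with $\Cc^{0,\alpha}$ coefficients. Near $\partial M$, the measure $\omega^{-1}|\nu|\,dA$ of $X_\xi$ is $e^{-\rho}d\rho\,d\theta$, which is finite and independent of $\xi$. So Proposition~\ref{prop:flux} gives a constant $C$ such that, for small $\xi$,
\begin{equation}\label{eq:fluxbound}
|\Ff(\gamma_\xi)|\leq C\sup_M|\Hb(\xi)|.
\end{equation}

The function $\zeta=\nu/\lan V,N\ran$ satisfies $L\zeta=0$, and it equals $\eps x$ near $\partial M$. We call $X$ \emph{non degenerate} if the multiples of $\zeta$ are the only solutions of $L\xi=0$ in $\Cc^{2,\alpha}(M)$ that vanish on $\partial M$. Fix a point $z_0$ with $\zeta(z_0)\neq0$.

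\begin{theorem}\label{thm:deform}
If $X$ is non degenerate, the map $\xi\mapsto(\gamma_\xi,\xi(z_0))$ is a bijection from a neighborhood of $0$ in $\Hb^{-1}(0)$ onto a neighborhood of $(\gamma_0,0)$ in $\Gamma\times\R$, and its inverse is smooth.
\end{theorem}

\begin{proof}
For small $\xi$ and for $c\in\R$, consider
\[
\Phi(\xi,c)=\big(\Hb(\xi),\ \gamma_\xi-c\eps,\ \xi(z_0)\big)\in\Cc^{0,\alpha}(M)\times\Cc^{2,\alpha}(\partial M)\times\R.
\]
The differential of $\Phi$ at $(0,0)$ is
\[
(\xi,c)\mapsto\big(L\xi,\ (\xi/u)|_{\partial M}-c\eps,\ \xi(z_0)\big).
\]
It differs from $(\xi,c)\mapsto(L\xi,(\xi/u)|_{\partial M},c)$ by an operator of finite rank, so it is Fredholm of index zero by (S).

Let $(\xi,c)$ be in its kernel. Then $\Hb(\tau\xi)=O(\tau^2)$, and $\Ff(\gamma_{\tau\xi})=O(\tau^2)$ by~\eqref{eq:fluxbound}. On the other hand $\gamma_{\tau\xi}=\gamma_0+\tau c\eps+O(\tau^2)$, so~\eqref{eq:mono} forces $c=0$. Non degeneracy now gives $\xi\in\R\zeta$, and $\xi(z_0)=0$ gives $\xi=0$. Therefore $\Phi$ is a local diffeomorphism at $(0,0)$.

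Given $(\gamma,\lambda)\in\Gamma\times\R$ near $(\gamma_0,0)$, let $(\xi,c)=\Phi^{-1}(0,\gamma,\lambda)$. The surface $X_\xi$ has mean curvature $1/2$ and value at infinity $\gamma+c\eps$. Hence $\Ff(\gamma+c\eps)=0=\Ff(\gamma)$, and $c=0$ by~\eqref{eq:mono}. Conversely, if $\xi$ is small and $\Hb(\xi)=0$, then $\gamma_\xi\in\Gamma$ and $(\xi,0)=\Phi^{-1}(0,\gamma_\xi,\xi(z_0))$.
\end{proof}

\subsection{Entire graphs}\label{subsec:graphs}

Let $M$ be the closed unit disk, whose interior is identified with $\H^2$ by the polar coordinates $(\tanh(\rho/4),\theta)$. Let $\Gg$ be the set of entire CMC-$1/2$ graphs that belong to $\Ee$ with $\eps=1$. In this case
\[
\Gamma=\{\gamma\in\Cc^{2,\alpha}(\S^1)\mid|e^{-\gamma}|_{L^2(\S^1)}=1\}.
\]
Modify $x$ near $o$ so that it becomes a smooth positive function on $\H^2$. Given $S\in\Gg$, the graph of $h=u/x$, we take $V=e_3/x$ everywhere and $z_0=o$. Then $X_\xi$ is the graph of $h+\xi/x$. The operator $\Hb$ is defined, smooth and elliptic on the whole convex set $\{\xi\mid u+\xi>0\text{ on }\partial M\}$, and every element of $\Gg$ is some $X_\xi$. Moreover $\zeta=x$, and $X_{\lambda x}$ is the vertical translate of $S$ by $\lambda$.

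\begin{lemma}\label{lem:hopf}
Let $\xi\in\Cc^{2,\alpha}(M)$ vanish on $\partial M$. If $L\xi=0$, or if $\Hb(\xi)=0$, then $\xi$ is a multiple of $x$.
\end{lemma}

\begin{proof}
The quotient $\xi/x$ extends continuously to $M$, with boundary values $\xi_x$. Let $\lambda$ be its maximum. The function $f=\lambda x-\xi$ is nonnegative, and it vanishes either at an interior point or, together with its differential, at a boundary point. If $L\xi=0$, then $Lf=0$. If $\Hb(\xi)=0$, then, since $\Hb(\lambda x)=0$ as well, $f$ is annihilated by the elliptic operator $\int_0^1D\Hb(\xi+\tau f)\,d\tau$. In both cases $f\equiv0$ by (H).
\end{proof}

In particular, every element of $\Gg$ is non degenerate.

\begin{theorem}\label{thm:exist}
Every sufficiently small $\gamma\in\Cc^{2,\alpha}(\S^1)$ with $|e^{-\gamma}|_{L^2(\S^1)}=1$ is the value at infinity of a graph $S\in\Gg$ contained in $\{t>0\}$. The asymptotic horizontal signed distance from $S$ to $S_0$ is $2\gamma$.
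\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:deform} to $S_0$, for which $\gamma_0=0$ and $u>0$ on $M$. The distance is given by~\eqref{eq:section}.
\end{proof}

\begin{theorem}\label{thm:moduli}
Two elements of $\Gg$ with the same value at infinity differ by a vertical translation. The map $S\mapsto(\gamma,h(o))$ is a bijection from $\Gg$ onto an open subset of $\Gamma\times\R$, on which $u=xh\in\Cc^{2,\alpha}(M)$ depends smoothly. In particular, $\Gg$ is a smooth Banach manifold.
\end{theorem}

\begin{proof}
The first assertion, and hence injectivity, is the nonlinear case of Lemma~\ref{lem:hopf}. The rest follows from Theorem~\ref{thm:deform}, applied at each $S\in\Gg$.
\end{proof}

The graphs considered in \cite{CaHa} are those contained in $\{t>0\}$. They form the open subset $\{u>0\}$ of $\Gg$.

\section{The half-space property}\label{sec:half}

Fix $S\in\Gg$ and keep the notation of Section~\ref{subsec:graphs}.

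\begin{lemma}\label{lem:barrier}
There are a smooth function $\psi$ on $\H^2$ tending to $+\infty$ at infinity and a compact set $K\subset\H^2$ with the following property. For all small $\tau>0$, outside $K$, the graph of $h-\tau\psi$ has $H>1/2$ and the graph of $h+\tau\psi$ has $H<1/2$.
\end{lemma}

\begin{proof}
Take $\psi=\xi/x$ with $\xi=1-\Lambda x^2$. On $\partial M$, Theorem~\ref{thm:comp} gives $L\xi=L1-2\Lambda u^{-3}$. Choose the constant $\Lambda$ so large that this is negative. Then $L\xi<0$ on a closed collar of $\partial M$, and $\Hb(\pm\tau\xi)=\pm\tau L\xi+O(\tau^2)$ uniformly.
\end{proof}

Let $\Sigma$ be a properly immersed CMC-$1/2$ surface below $S$, and let $U$ be the component of its complement that contains the region above $S$. Following \cite{CaHa,Ma}, we say that $\Sigma$ is \emph{well oriented} if its mean curvature vector points into $U$ along $\partial U$. We need only one consequence. If a point of $\Sigma$ is the highest one on its vertical line, and $\Sigma$ is not vertical there, then the mean curvature vector at that point is directed upward.

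\begin{theorem}\label{thm:half}
Let $\Sigma$ be a connected properly immersed CMC-$1/2$ surface without boundary, lying on one side of $S\in\Gg$. If $\Sigma$ is below $S$, assume that it is well oriented. Then $\Sigma$ is a vertical translate of $S$.
\end{theorem}

\begin{proof}
Choose $\sigma=\pm1$ so that $f=\sigma(t-h)\geq0$ on $\Sigma$. Wherever $\Sigma$ is not vertical, let $H_\Sigma=\pm1/2$ be its mean curvature for the upward normal.

For small $\tau>0$, the function $f+\tau\psi$ is proper and bounded below on $\Sigma$, so it has a minimum point $z_\tau$. At $z_\tau$, the surface touches a vertical translate of the graph of $h-\sigma\tau\psi$, from above if $\sigma=1$ and from below if $\sigma=-1$. Suppose that $z_\tau$ does not lie over $K$. Comparing mean curvatures and using Lemma~\ref{lem:barrier}, we get $\sigma(H_\Sigma-1/2)>0$ at $z_\tau$. This forces $\sigma=-1$ and $H_\Sigma=-1/2$. But then $z_\tau$ is the highest point of $\Sigma$ on its vertical line, which contradicts the orientation hypothesis.

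So $z_\tau$ lies over $K$, and for each $z\in\Sigma$ we have
\[
0\leq f(z_\tau)\leq f(z)+\tau\,\big(\psi(z)-\min\psi\big).
\]
The points $z_\tau$ therefore remain in a compact subset of $\Sigma$, and any limit point as $\tau\to0$ minimizes $f$.

At every minimum point of $f$, the surface touches a translate of $S$ from one side. There $H_\Sigma=1/2$, by comparison if $\sigma=1$ and by hypothesis if $\sigma=-1$. Applying (H) to the difference of the two local graphs shows that $f$ is constant near this point. By connectedness $f$ is constant on $\Sigma$. Thus $\Sigma$ is an open and closed subset of a translate of $S$.
\end{proof}

\section[Deforming the rotational annuli]{Deforming the rotational CMC-$1/2$ annuli}\label{sec:ann}

For $\beta>0$, $\beta\neq1$, let
\[
h_\beta(\rho)=\int_{|\log\beta|}^\rho\frac{\cosh y-\beta}{\sqrt{2\beta\cosh y-1-\beta^2}}\,dy.
\]
The graphs of $h_\beta$ and $-h_\beta$ join to form a smooth rotational CMC-$1/2$ annulus $A_\beta$, which is embedded when $\beta<1$ \cite{SETo}. In terms of $x=e^{-\rho/2}$,
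\[
\frac{dh_\beta}{dx}=-\frac1{x^2}\,\frac{1-2\beta x^2+x^4}{\sqrt{\beta-(1+\beta^2)x^2+\beta x^4}}.
\]
This expression is even in $x$, so no logarithm appears on integration. Hence $xh_\beta$ is analytic at $x=0$, with value $\beta^{-1/2}$. It follows that $A_\beta\in\Ee$, with $\eps=1$ on the top end, $\eps=-1$ on the bottom end, and value at infinity $-\frac12\log\beta$ on both.

\subsection{Non degeneracy}

\begin{proposition}\label{prop:nondeg}
The annulus $A_\beta$ is non degenerate for all $\beta\in(0,1)$, and for all $\beta$ outside a discrete subset of $(1,\infty)$.
\end{proposition}

\begin{proof}
Put
\[
k=\frac{\cosh\rho-\beta}{\sinh\rho}\quad\text{and}\quad j=\frac{\beta\cosh\rho-1}{\sinh\rho}.
\]
If $\ell$ is the arc length of the profile curve, measured from the neck towards the top end, then $d\rho/d\ell=\nu$, $dt/d\ell=k$ and $\nu^2+k^2=1$. The parameter $s$ defined by $ds=d\ell/\sinh\rho$ is conformal. It runs through a bounded interval $(-T,T)$, because $ds=d\rho/\sqrt{2\beta\cosh\rho-1-\beta^2}$ on the top half. Denoting $d/ds$ by a prime, we have $\rho'=\nu\sinh\rho$, from which
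\[
k'=\nu j,\qquad j'=\nu k,\qquad\nu'=-jk.
\]
By rotational symmetry, $\sinh^2\!\rho\;J=P+\partial_\theta^2$ with $P=\partial_s^2+q(s)$. The equation $J\nu=0$ gives $q=j^2+k^2$, which is continuous on $[-T,T]$. We then compute $k''=k(\nu^2-j^2)=(1-q)k$, that is, $Pk=k$.

Let $\mu_1>\mu_2>\cdots$ be the Dirichlet eigenvalues of $P$ on $[-T,T]$. By Sturm's theorem they are simple, and the $i$-th eigenfunction has exactly $i-1$ interior zeros. The function $\nu$ vanishes only at $0$ and $\pm T$, so $\mu_2=0$.

Suppose that $L\xi=0$ and $\xi|_{\partial M}=0$. The factor $\lan V,N\ran$ is bounded, since it equals $2/D$ on the ends. So $\varphi=\lan V,N\ran\xi$ is a Jacobi function that vanishes for $s=\pm T$. Its $n$-th Fourier coefficient in $\theta$ solves $Pf=n^2f$ with $f(\pm T)=0$. Consequently $\varphi\in\R\nu$, unless $\mu_1$ is the square of a positive integer.

If $\beta<1$, then $k>0$ on $[-T,T]$. For a positive first eigenfunction $f$, integration by parts gives
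\[
(\mu_1-1)\int_{-T}^Tfk\,ds=\big[kf'\big]_{-T}^T<0.
\]
Hence $\mu_1<1$, and $A_\beta$ is non degenerate.

If $\beta>1$, write $(k,\nu)=(-\cos\vartheta,\sin\vartheta)$ with $\vartheta(0)=0$. Since $j^2=\beta^2-\nu^2$ and $j>0$, we have
\[
\vartheta'=\sqrt{\beta^2-\sin^2\vartheta},\qquad\vartheta(T)=\pi,\qquad q=1+\beta^2-2\sin^2\vartheta.
\]
So $T$ and $q$ depend analytically on $\beta$, and the same is true of the simple eigenvalue $\mu_1$ \cite[Chapter~VII]{Kato}. Moreover $T\geq\pi/\beta$, and the Rayleigh quotient gives
\[
\mu_1\geq\min q-\Big(\frac\pi{2T}\Big)^2\geq\frac34\beta^2-1.
\]
Thus $\mu_1$ is not constant, and it is the square of an integer only for a discrete set of values of $\beta$.
\end{proof}

\begin{remark}
The exceptional set is infinite. Indeed, $\mu_1$ is continuous and unbounded, so it takes the value $n^2$ for every large integer $n$. Then $f(s)\cos n\theta$ is a Jacobi function that vanishes at infinity and does not come from an isometry. The statement in Section~5.1 of the arXiv version of \cite{CaHa}, that $A_\beta$ is non degenerate for every $\beta\neq1$, must therefore be restricted as above. The existence theorem there is unaffected. Nodoids in $\R^3$ degenerate in a similar way \cite{MaPa}.
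\end{remark}

\subsection{Annuli whose ends have different axes}

When $A_\beta$ is non degenerate, Theorem~\ref{thm:deform} produces a nearby CMC-$1/2$ annulus for each pair $(\gamma_+,\gamma_-)$ of values at infinity that is close to that of $A_\beta$ and satisfies
\begin{equation}\label{eq:balance}
|e^{-\gamma_+}|_{L^2(\S^1)}=|e^{-\gamma_-}|_{L^2(\S^1)}.
\end{equation}

\begin{theorem}\label{thm:annuli}
Let $A_\beta$ be non degenerate, and let $a_+,a_-\in\H^2$ be any two points close enough to $o$. There is a CMC-$1/2$ annulus in $\Ee$ whose top and bottom ends are asymptotic to the corresponding ends of the horizontal translates of $A_\beta$ with axes $\{a_+\}\times\R$ and $\{a_-\}\times\R$. It lies within bounded distance of $A_\beta$, and it is embedded if $\beta<1$.
\end{theorem}

\begin{proof}
Let $a\in\H^2$ have polar coordinates $(d,\theta_0)$. By the hyperbolic law of cosines, the distance from $a$ to $(\rho,\theta)$ is
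\[
\rho+\log\big(\cosh d-\sinh d\cos(\theta-\theta_0)\big)+o(1)\quad\text{as }\rho\to\infty.
\]
By~\eqref{eq:section}, the sections of $A_\beta$ at heights $\pm t$ are circles of radius $2\log t+\log\beta+o(1)$. When centered at $a$, such a circle has the equation $\rho=2\log t-2\gamma_a(\theta)+o(1)$, where
\[
e^{-2\gamma_a(\theta)}=\frac\beta{\cosh d-\sinh d\cos(\theta-\theta_0)}.
\]
This is $\beta$ times a Poisson kernel, so its mean value is $\beta$ for every $a$. Also $\gamma_a\to-\frac12\log\beta$ in $\Cc^{2,\alpha}(\S^1)$ as $a\to o$. The pair $(\gamma_{a_+},\gamma_{a_-})$ therefore satisfies~\eqref{eq:balance}, and it is the value at infinity of a CMC-$1/2$ annulus $X_\xi$ with $\xi$ small. By~\eqref{eq:section}, the ends of $X_\xi$ have the required asymptotes and stay within bounded distance of $A_\beta$.

Finally, let $\beta<1$, and fix collars $\{x\leq\delta\}$ on which $V=\eps e_3/x$. For small $\xi$, the images of these collars are graphs lying in opposite half-spaces. On the compact complement of $\{x<\delta/2\}$, the map $X_\xi$ is $\Cc^1$-close to an embedding, hence injective. A point of $\{x<\delta/2\}$ and a point outside the collars have images with different values of $\rho$. So $X_\xi$ is injective, and being proper it is an embedding.
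\end{proof}

\begin{thebibliography}{99}

\bibitem{Ca}
S.~Cartier, \emph{Noether invariants for constant mean curvature surfaces in 3-dimensional homogeneous spaces}, arXiv:1303.6391.

\bibitem{CaHa}
S.~Cartier and L.~Hauswirth, \emph{Deformations of constant mean curvature $1/2$ surfaces in $\H^2\times\R$ with vertical ends at infinity}, arXiv:1203.0760.

\bibitem{FeMi}
I.~Fern\'andez and P.~Mira, \emph{Holomorphic quadratic differentials and the Bernstein problem in Heisenberg space}, Trans. Amer. Math. Soc. \textbf{361} (2009), 5737--5752.

\bibitem{GiTr}
D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic partial differential equations of second order}, Classics in Mathematics, Springer, 2001.

\bibitem{Kap}
N.~Kapouleas, \emph{Complete constant mean curvature surfaces in Euclidean three-space}, Ann. of Math. \textbf{131} (1990), 239--330.

\bibitem{Kato}
T.~Kato, \emph{Perturbation theory for linear operators}, Classics in Mathematics, Springer, 1995.

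\bibitem{Ma}
L.~Mazet, \emph{The half space property for cmc $1/2$ graphs in $\mathbb{E}(-1,\tau)$}, Calc. Var. Partial Differential Equations \textbf{52} (2015), 661--680.

\bibitem{MaPa}
R.~Mazzeo and F.~Pacard, \emph{Bifurcating nodoids}, arXiv:math/0207224.

\bibitem{NeSE}
B.~Nelli and R.~S\'a~Earp, \emph{Vertical ends of constant mean curvature $H=1/2$ in $\H^2\times\R$}, arXiv:0803.2244.

\bibitem{SETo}
R.~S\'a~Earp and E.~Toubiana, \emph{Screw motion surfaces in $\H^2\times\R$ and $\S^2\times\R$}, Illinois J. Math. \textbf{49} (2005), 1323--1362.

\bibitem{Wh}
B.~White, \emph{The space of $m$-dimensional surfaces that are stationary for a parametric elliptic functional}, Indiana Univ. Math. J. \textbf{36} (1987), 567--602.

\end{thebibliography}

\end{document}
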